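\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathcal R}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\cl}{\operatorname{cl}}

\title{Scott products and sobriety of meet-continuous dcpos:\\ three short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give simpler proofs of the three principal results of Xu and Ji on Scott products of meet-continuous dcpos. Their word dcpo $\HH$ is countable, meet-continuous, coherent and well-filtered, yet $\Sigma(\HH\times\HH)\ne\Sigma\HH\times\Sigma\HH$. We prove the inequality by comparing two lengths, in place of their recursive labelling by clopen subsets of Cantor space. Their row-tail dcpo $\RR$ is countable, meet-continuous and well-filtered, is neither coherent nor sober, and has the product topology on all finite Scott powers. We derive its topological properties from one explicit base, without classifying ideals. Finally, a meet-continuous $L$-dcpo whose Scott square has the product topology is sober. We obtain this from the observation that the pairs having a meet form a Scott closed set.
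\end{abstract}

\section{Introduction}

Countable meet-continuous complete lattices are Scott sober, and the Scott topology on a product of two of them is the product topology~\cite{XJlat}. Xu asked whether the lattice hypothesis can be dropped from these statements~\cite[Questions~1.1 and~1.2]{Xu}. Xu and Ji~\cite{XJ} showed that it cannot, by means of two countable meet-continuous dcpos $\RR$ and $\HH$. They also proved that, for meet-continuous $L$-dcpos of any cardinality, the product equality for the square implies sobriety. We reprove all three results at full strength, keeping the same two posets.

Section~\ref{sec:fan} treats $\RR$ and recovers \cite[Theorems~3.5 and~3.10]{XJ}. The original argument classifies all ideals and applies a product criterion of Miao, Xi, Li and Zhao. It then shows separately that certain truncations are algebraic and that their open sets extend. Here a single row-by-row selection (Lemma~\ref{fan:box}) gives a base for the Scott topology of every finite power. The product equalities, non-sobriety and non-coherence are immediate from this base, and it also yields well-filteredness.

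Section~\ref{sec:word} treats $\HH$ and recovers \cite[Theorem~4.1 and Proposition~4.9]{XJ}, with a different open set as witness. This is the largest simplification. In~\cite{XJ}, letters receive recursively chosen clopen labels in Cantor space, such that intersections along branches are nowhere dense and every closed nowhere dense set is contained in one of them. Category and compactness arguments then finish the proof. We instead write down a word $\hat s$ that spells out the entries of a letter $s$, and use the relation ``$u\le\hat s$ for some letter $s$ of $v$''. It is Scott closed because the length of $u$ bounds the length of $s$.

Section~\ref{sec:local} recovers the sobriety theorem \cite[Theorem~5.2]{XJ}. The difficult step there separates distinct minimal upper bounds by open sets, using a continuous map assembled from the operations of two different principal ideals. We bypass this step by showing that any two points of an irreducible set have a meet.

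Several ingredients are borrowed. The posets, the approximating sequences used for meet-continuity, the finite generation of common upper bounds in $\HH$, and the last step of Theorem~\ref{local:main} come from~\cite{XJ}, where the design of $\RR$ is traced to Gruenhage and Streicher~\cite{GS}. Successive selection inside a Scott open set is the usual way to prove product equalities; see \cite[Lemma~4.1]{MXLZ} and \cite[Theorem~3.1]{XuJP}. Using one open set to choose an infinite sequence, whose prefixes must then enter a second open set, is a device from the non-sober example in~\cite{MXLZ}. Hertling's counterexample for products~\cite{Her} is related in spirit. Proposition~\ref{word:wf} follows the methods of Xi and Lawson~\cite{XL} and of Jia, Jung and Li~\cite{JJL}. All of these arguments are given in full. Besides the lemmas of Zorn and K\"onig, the only result we quote is that sober spaces are well-filtered.

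\section{Preliminaries and closed relations}\label{sec:prelim}

Our terminology follows~\cite{GHK}, and $\N=\{0,1,2,\ldots\}$. A subset of a dcpo $P$ is \emph{Scott closed} if it is a lower set containing the suprema of its directed subsets. The resulting topology is $\sigma(P)$, and the space is $\Sigma P$. We say that $P$ satisfies the \emph{square equality} if $\sigma(P^2)$ is the product topology $\sigma(P)\times\sigma(P)$. On any finite power, the Scott topology contains the product topology. The dcpo $P$ is \emph{meet-continuous}~\cite{KLL} if
\[
 z\le\sup D\quad\Longrightarrow\quad z\in\cl(\dn z\cap\dn D)
\]
for all $z\in P$ and all directed $D\subseteq P$.

In a countable poset, each directed set contains a cofinal ascending sequence. Directed completeness and Scott closedness can therefore be checked on ascending sequences, and finitely many terms may always be discarded. Meet-continuity follows if, whenever $z\le\sup_k x_k$, the point $z$ is the supremum of an ascending sequence with $z_k\le x_k$ for all large $k$.

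A nonempty set $A$ in a space is \emph{irreducible} if $U\cap V$ meets $A$ whenever the open sets $U$ and $V$ do. A $T_0$ space is \emph{sober} if each irreducible closed set is the closure of a point. It is \emph{coherent} if compact saturated sets have compact binary intersections. It is \emph{well-filtered} if a closed set that meets all members of a filtered family of compact saturated sets meets their intersection. Sober spaces are well-filtered \cite[Theorem~II-1.21]{GHK}. In $\Sigma P$, the saturated sets are the upper sets and the closure of $x$ is $\dn x$. We use compactness in the following form: $K$ is compact if and only if every filtered family of closed sets meeting $K$ has a common point in $K$.

The next two facts are known. The first is noted in \cite[Section~2]{XJ}, and the second is the classical argument for the sobriety of complete lattices with the square equality.

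\begin{lemma}\label{pre:lb}
If $P$ is meet-continuous and $C\subseteq P$ is Scott closed, then
$\{(x,y):\dn x\cap\dn y\subseteq C\}$ is Scott closed in $P^2$.
\end{lemma}
\begin{proof}
The set is lower. Let $(x_i,y_i)_i$ be a directed family in it with supremum $(x,y)$. By directedness, $\dn x_i\cap\dn y_j\subseteq C$ for all $i,j$. Meet-continuity applied to $(y_j)_j$ gives $\dn x_i\cap\dn y\subseteq C$ for all $i$. Applied to $(x_i)_i$, it then gives $\dn x\cap\dn y\subseteq C$.
\end{proof}

\begin{lemma}\label{pre:diag}
Let $P$ satisfy the square equality, and let $A\subseteq P$ be irreducible. A Scott closed set $E\subseteq P^2$ containing $(a,a)$ for all $a\in A$ contains $A^2$.
\end{lemma}
\begin{proof}
Otherwise some open rectangle $U\times V$ meets $A^2$ and misses $E$. Irreducibility gives $a\in A\cap U\cap V$, and then $(a,a)\notin E$.
\end{proof}

\section{A non-sober dcpo with an explicit base}\label{sec:fan}

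\subsection{Construction and meet-continuity}

Call $\{i\}\times\N$ the $i$th \emph{row} of $\N^2$, and call $R_i(k)=\{(i,j):j\ge k\}$ a \emph{tail} of that row. Consider sets
\[
 S=\{(n,m)\}\cup\bigcup_{i\in J}R_i(k_i),\qquad J\subseteq\{i:i>n\}.
\]
The point $(n,m)$ is the \emph{anchor} of $S$, and we put $h(S)=n$. The countable poset $\RR$ consists of these sets with $J$ finite, under reverse inclusion. The sets with $J=\{i:i>n\}$ will be called \emph{fans}. For a fan $F$ and $N\in\N$, put
\[
 \Box F=\{S\in\RR:S\subseteq F\},\qquad
 E_N=\{0,\ldots,N\}\times\N,\qquad
 \RR_N=\{S\in\RR:S\subseteq E_N\}.
\]
The sets $\RR_N$ are upper sets, increase with $N$, and cover $\RR$.

\begin{lemma}\label{fan:dcpo}
The poset $\RR$ is a meet-continuous dcpo in which suprema of ascending sequences are intersections. Each $\Box F$ is Scott open.
\end{lemma}
\begin{proof}
Let $S_0\supseteq S_1\supseteq\cdots$ in $\RR$, with $S_0\subseteq E_N$. The numbers $h(S_k)$ are nondecreasing and at most $N$. After discarding finitely many terms, the $S_k$ thus have a common anchor $p=(n,m)$. In each row $i$ with $n<i\le N$, their traces either become constant, or are tails whose starting points tend to infinity. Hence $S=\bigcap_kS_k$ belongs to $\RR$, has anchor $p$, and is the supremum.

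If $S\subseteq F$, then $p\in F$, so $F$ contains a tail of each row $i>n$. In either of the two cases above, the traces in row $i$ eventually lie in $F$. Thus $S_k\subseteq F$ for large $k$, and the upper set $\Box F$ is Scott open.

If $Z\le S$, then $p\in Z$, so $Z\cup S_k\in\RR$. These sets form an ascending sequence with $Z\cup S_k\le S_k$, and their intersection is $Z$. This gives meet-continuity.
\end{proof}

\subsection{A base for all finite powers}

\begin{lemma}\label{fan:box}
For each $r\ge1$, the sets $\Box F_1\times\cdots\times\Box F_r$, where the $F_j$ are fans, form a base of $\sigma(\RR^r)$.
\end{lemma}
\begin{proof}
These sets are open by Lemma~\ref{fan:dcpo}. For $S\in\RR$, let $S[i,k]=S\cup R_i(k)$ if $i>h(S)$, and $S[i,k]=S$ otherwise. As $k$ increases, $S[i,k]$ ascends to $S$.

Let $(S_1^0,\ldots,S_r^0)\in W\in\sigma(\RR^r)$. For $i=1,2,\ldots$ in turn, Scott openness provides $k_i$ such that the tuple with entries $S_j^i=S_j^{i-1}[i,k_i]$ still lies in $W$. Then $F_j=\bigcup_iS_j^i$ is a fan containing $S_j^0$. Given $T_j\in\Box F_j$ for $1\le j\le r$, choose $N$ with all $T_j\subseteq E_N$. Then $T_j\subseteq F_j\cap E_N\subseteq S_j^N$, so $(T_1,\ldots,T_r)\in W$.
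\end{proof}

\subsection{Compact sets, non-sobriety and well-filteredness}

\begin{lemma}\label{fan:compact}
Each compact $K\subseteq\Sigma\RR$ lies in some $\RR_N$.
\end{lemma}
\begin{proof}
Otherwise choose $S_n\in K\setminus\RR_n$, and put $C_m=\dn\{S_n:n\ge m\}$. An element of $\RR_N$ can lie below $S_n$ only if $n<N$. Therefore $\bigcap_mC_m=\emptyset$. Also, an ascending sequence in $C_m$ stays in one $\RR_N$, hence in the closed set $\bigcup_{m\le n<N}\dn S_n\subseteq C_m$. So the $C_m$ are closed. They decrease and meet $K$, contradicting compactness.
\end{proof}

\begin{theorem}\label{fan:main}
The dcpo $\RR$ is countable and meet-continuous, and $\Sigma(\RR^r)=(\Sigma\RR)^r$ for all $r\ge1$. The space $\Sigma\RR$ is well-filtered, not sober, and not coherent.
\end{theorem}
\begin{proof}
The first sentence follows from Lemmas~\ref{fan:dcpo} and~\ref{fan:box}.

Any two fans $F,F'$ share a point $q$, and then $\{q\}\in\Box F\cap\Box F'$. So $\RR$ is irreducible. It has no greatest element, and hence is not sober.

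The principal upper sets of $\{(0,0)\}\cup R_1(0)$ and $\{(0,1)\}\cup R_1(0)$ intersect in the set of all singletons $\{(1,j)\}$. If $F$ is a fan with anchor $(1,j)$, then $\Box F$ contains exactly one of these singletons. The intersection is thus infinite and discrete, so coherence fails.

By Lemma~\ref{fan:compact}, a filtered family of compact saturated sets is eventually inside one $\RR_N$. For well-filteredness it therefore suffices to show that the subspace $\RR_N$ is sober. Each nonempty $\Box F\cap\RR_N$ equals $\up(F\cap E_N)$, so this subspace has a base of principal upper sets. Let $A$ be irreducible and closed in it, and put
\[
 D=\{B\in A:\up B\text{ is open in }\RR_N\}.
\]
Since $A$ is lower in $\RR_N$, every open set meeting $A$ meets $D$. For $B,B'\in D$, irreducibility makes $\up B\cap\up B'$ such an open set, so $D$ is directed. Now $\sup D\in A$, and the closure of $\sup D$ in $\RR_N$ contains the dense subset $D$ of $A$. That closure is therefore $A$.
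\end{proof}

\begin{remark}
The description of ideals in \cite[Theorem~3.6]{XJ} was not needed, but it can be read off from the proof of Lemma~\ref{fan:dcpo}. Apply that proof to a cofinal sequence of an ideal $I$, and let $G$ be the finite set of rows in which the starting points tend to infinity. Then $I$ is generated by the chain $S\cup\bigcup_{i\in G}R_i(t)$, $t\in\N$. Here $S=\sup I$, and $G$ consists of the rows met by all members of $I$ but not by $S$.
\end{remark}

\section{Failure of the square equality}\label{sec:word}

A \emph{letter} is a nonempty finite string $s$ of natural numbers, and $|s|$ is its length. Let $\HH$ be the set of finite words $w=\langle s_1,\ldots,s_n\rangle$ of letters, with $\ell(w)=n\ge0$. Put $u\le v$ if $v$ arises from $u$ by deleting some letters and replacing each remaining letter by a string having it as a prefix. This is the order of \cite[Section~4]{XJ}. If $u\le v$, then $\ell(u)\ge\ell(v)$, and in case of equality no letter is deleted. The empty word $\varepsilon$ is the greatest element, and concatenation is monotone.

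\begin{theorem}\label{word:main}
The poset $\HH$ is a countable meet-continuous dcpo with a greatest element, and
\[
 \sigma(\HH)\times\sigma(\HH)\subsetneq\sigma(\HH\times\HH).
\]
Its Scott space is well-filtered and coherent.
\end{theorem}

The proof consists of Lemma~\ref{word:dcpo} and Propositions~\ref{word:closed} and~\ref{word:wf}.

\subsection{Suprema and meet-continuity}

Along an ascending sequence $(w^k)$, word lengths do not increase. After discarding finitely many terms, we have $w^k=\langle s_1^k,\ldots,s_n^k\rangle$ with $n$ fixed, and each position $i$ is of one of two kinds. Either it is \emph{stable}, meaning that $s_i^k$ does not depend on $k$, or it is \emph{escaping}, meaning that $|s_i^k|\to\infty$. We always take ascending sequences in this form.

\begin{lemma}\label{word:dcpo}
The supremum of $(w^k)$ is the word $w$ obtained by deleting the escaping positions. The dcpo $\HH$ is meet-continuous.
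\end{lemma}
\begin{proof}
Clearly $w$ is an upper bound. Let $v$ be another, and choose $k$ so large that the escaping letters of $w^k$ are longer than all letters of $v$. In passing from $w^k$ to $v$ they must all be deleted, so $w\le v$.

Now let $z\le w$; we may assume $n\ge1$. Cut $z$ into possibly empty blocks $z_1\cdots z_n$ such that $z_i\le\langle s_i^k\rangle$ for each stable $i$. Form $z^k$ from $z$ by inserting $s_i^k$ after $z_i$ for each escaping $i$. Then $z^k\le w^k$, block by block. The sequence $(z^k)$ ascends, and its supremum is $z$ by the first paragraph.
\end{proof}

\subsection{A Scott closed relation meeting every open rectangle}

Write $0^j$ for the letter consisting of $j$ zeros. For a letter $s=(a_0,\ldots,a_m)$, define the word
\[
 \hat s=\langle0^{a_0+1},\ldots,0^{a_m+1}\rangle .
\]
Then $\ell(\hat s)=|s|$, and $\hat s\le\hat t$ whenever $t$ is a prefix of $s$.

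\begin{proposition}\label{word:closed}
The relation
\[
 C=\{(u,v)\in\HH^2:u\le\hat s\text{ for some letter }s\text{ of }v\}
\]
is Scott closed and omits $(\varepsilon,\varepsilon)$. It meets $V\times W$ for all Scott open neighbourhoods $V,W$ of $\varepsilon$. Consequently $\HH^2\setminus C$ is Scott open but not open in the product topology.
\end{proposition}
\begin{proof}
Since $\varepsilon$ has no letters, $(\varepsilon,\varepsilon)\notin C$. Suppose that $s$ witnesses $(u,v)\in C$ and that $(u',v')\le(u,v)$. Some letter $t$ of $v'$ is a prefix of $s$, and $u'\le\hat s\le\hat t$. So $C$ is lower.

Let $(u^k,v^k)$ be an ascending sequence in $C$. A witness $s$ for any of its terms satisfies
\[
 |s|=\ell(\hat s)\le\ell(u^k)\le\ell(u^0).
\]
For large $k$, the witness must therefore occupy a stable position of $v^k$. Hence one stable letter $s$ is a witness for infinitely many $k$. It is a letter of $\sup_kv^k$, and $\sup_ku^k\le\hat s$. Thus $C$ is Scott closed.

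Now let $V,W$ be given. For every word $u$, the words $u\langle0^{a+1}\rangle$ ascend to $u$ as $a$ increases. Starting from $\varepsilon\in V$, we can therefore choose $a_0,a_1,\ldots$ successively so that each letter $t_m=(a_0,\ldots,a_m)$ satisfies $\widehat{t_m}\in V$. The one-letter words $\langle t_m\rangle$ ascend to $\varepsilon$, so one of them belongs to $W$. For that $m$, the pair $(\widehat{t_m},\langle t_m\rangle)$ lies in $C\cap(V\times W)$.
\end{proof}

\begin{remark}
The witness in~\cite{XJ} has the special form $\{(u,v):\dn u\cap\dn v\text{ meets }U\}$ with $U$ Scott open. We obtain one of this form by taking $U=\{z:(z,z)\notin C\}$. The resulting relation is Scott open by Lemma~\ref{pre:lb} and contains $(\varepsilon,\varepsilon)$. It misses the lower set $C$, so it contains no open rectangle around that point.
\end{remark}

\subsection{Well-filteredness and coherence}

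Let $F(u,v)$ be the set of common upper bounds of $u$ and $v$ that use only letters occurring in $u$ or $v$. It is finite, since its members have length at most $\ell(u)$. In an arbitrary common upper bound, each letter extends a matched letter of $u$ and a matched letter of $v$. Cutting it back to the longer of these two shows that
\begin{equation}\label{word:fg}
 \up u\cap\up v=\up F(u,v).
\end{equation}

\begin{proposition}\label{word:wf}
The space $\Sigma\HH$ is well-filtered and coherent.
\end{proposition}
\begin{proof}
We first show that $\dn(A\cap K)$ is closed whenever $A$ is closed and $K$ is compact saturated. Let $(y_k)$ be an ascending sequence in $\dn(A\cap K)$.

Suppose first that $K=\up x$. By~\eqref{word:fg}, the finite sets $A\cap F(x,y_k)$ are nonempty, and each member of the $(k+1)$st lies above a member of the $k$th. K\"onig's lemma selects an ascending sequence through them. Its supremum belongs to $A\cap\up x$ and bounds all the $y_k$, as required. For general $K$, the sets $\dn(A\cap\up y_k)$ are now known to be closed. They decrease and meet $K$, so they share a point $x\in K$. Then all $y_k$ lie in the closed subset $\dn(A\cap\up x)$ of $\dn(A\cap K)$, and so does their supremum.

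Let a closed set meet all members of a filtered family $\mathcal K$ of compact saturated sets. By compactness and Zorn's lemma, it contains a minimal closed set $A$ with this property. For $K\in\mathcal K$, the closed set $\dn(A\cap K)\subseteq A$ has the property too, since $\mathcal K$ is filtered, and so equals $A$. A maximal element of $A$, which exists by Zorn's lemma, thus belongs to every $K\in\mathcal K$. This proves well-filteredness.

Finally, let $K,L$ be compact saturated, and let $(A_i)$ be a filtered family of closed sets meeting $K\cap L$. The closed sets $\dn(A_i\cap L)$ share a point $x\in K$, so each $A_i$ meets $\up x\cap L$. Likewise the closed sets $\dn(A_i\cap\up x)$ share a point $y\in L$, so each $A_i$ meets $\up x\cap\up y$. This subset of $K\cap L$ is compact by~\eqref{word:fg}, so it meets $\bigcap_iA_i$. Hence $K\cap L$ is compact.
\end{proof}

\section{Local lattices and Scott sobriety}\label{sec:local}

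An \emph{$L$-dcpo} is a dcpo in which each $\dn r$ is a complete lattice. We only need each $\dn r$ to be a lattice, and we make no countability assumption. Joins in $\dn r$ may depend on $r$. Meets do not: since $\dn r$ is a lower set, a meet computed there is a meet in the whole dcpo.

\begin{lemma}\label{local:meets}
Let $P$ be a meet-continuous dcpo whose principal ideals are lattices. Then
\[
 M=\{(x,y)\in P^2:x\wedge y\text{ exists in }P\}
\]
is Scott closed.
\end{lemma}
\begin{proof}
Let $(x,y)\in M$ and $x'\le x$. The meet of $x'$ and $x\wedge y$ in the lattice $\dn x$ is a meet of $x'$ and $y$ in $P$. By symmetry, $M$ is lower.

Let $(x_i,y_i)_i$ be directed in $M$ with supremum $(x,y)$. The meets $x_i\wedge y_i$ form a directed set, whose supremum $m$ lies below $x$ and $y$. Since $\dn x_i\cap\dn y_i\subseteq\dn m$ for all $i$, Lemma~\ref{pre:lb} gives $\dn x\cap\dn y\subseteq\dn m$. Thus $m=x\wedge y$.
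\end{proof}

\begin{theorem}\label{local:main}
Let $P$ be a meet-continuous dcpo whose principal ideals are lattices, for instance a meet-continuous $L$-dcpo. If $P$ satisfies the square equality, then $\Sigma P$ is sober.
\end{theorem}
\begin{proof}
Let $A$ be irreducible and closed. As $M$ contains the diagonal, Lemmas~\ref{pre:diag} and~\ref{local:meets} show that any two elements of $A$ have a meet.

Let $B$ be the lower set of all pairs in $P^2$ having an upper bound in $A$. Given $(x,y)\in B$, choose such a bound $r$, and let $j(x,y)\in A$ be the join of $x,y$ in $\dn r$. If $s\in A$ is any upper bound of $x,y$, then $r\wedge s$ is an upper bound in $\dn r$, so $j(x,y)\le s$. Thus $j(x,y)$ is the least upper bound of $x,y$ within $A$, and $j:B\to A$ is monotone. For directed $D\subseteq B$, the element $\sup j(D)\in A$ bounds both coordinates of $\sup D$. Hence $B$ is Scott closed.

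A second application of Lemma~\ref{pre:diag} gives $A^2\subseteq B$. So $A$ is directed, and $A=\dn\sup A$.
\end{proof}

\section{Comparison and open questions}

The table records the steps of~\cite{XJ} that have been replaced.

\begin{center}\small
\begin{tabular}{@{}p{0.17\textwidth}p{0.44\textwidth}p{0.31\textwidth}@{}}
\toprule
Result & Argument in~\cite{XJ} & Argument here\\
\midrule
Theorem~\ref{fan:main} & Normal form for ideals; product criterion of~\cite{MXLZ}; algebraic truncations and extension of open sets & The base of Lemma~\ref{fan:box}\\[3pt]
Theorem~\ref{word:main} & Clopen labels; universal nowhere dense residuals; category and compactness in Cantor space & The bound $|s|\le\ell(u^0)$ in Proposition~\ref{word:closed}\\[3pt]
Theorem~\ref{local:main} & Separation of minimal upper bounds; restriction and extension between principal ideals & Closedness of the set of pairs with a meet\\
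\bottomrule
\end{tabular}
\end{center}

The applications in \cite[Section~5]{XJ} to countable dcpos, core-compactness and function spaces use the sobriety theorem only through its statement, so they may equally be based on Theorem~\ref{local:main}. He~\cite{He} has since proved sobriety for all locally compact meet-continuous dcpos, a hypothesis different from the one used here.

We do not settle two questions raised in~\cite{XJ}: whether $\Sigma\HH$ is sober, and whether a sober countable meet-continuous dcpo must satisfy the square equality. By Theorem~\ref{word:main}, a positive answer to the first would give a negative answer to the second.

\end{document}
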